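\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[A short construction of CMC surfaces of any genus]
{A short construction of constant mean curvature surfaces of any positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\SO}{\mathrm{SO}_2}
\newcommand{\su}{\mathfrak{su}_2}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cmc}{\textsc{cmc}}

\begin{document}

\thanks{2020 \emph{Mathematics Subject Classification.} 53A10.}

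\begin{abstract}
\footnotesize
We give a short proof of the theorem of Kilian, Kobayashi, Rossman and
Schmitt on singly-punctured constant mean curvature surfaces of arbitrary
positive genus. The period problem is solved by integrating a Riccati
equation along one arc. The argument also yields (i) an explicit parameter
range, independent of the genus, (ii) doubly-punctured surfaces of every
genus, and (iii) their doubly-punctured tori, as double covers.
\end{abstract}

\maketitle

\section{Introduction}

The tori of Wente \cite{Wen} led to two broad approaches to surfaces of
non-zero constant mean curvature (\cmc). One is gluing, begun by Kapouleas
\cite{Kap}. The other uses integrable systems \cite{PinS, Bob}, and includes
the Weierstra{\ss} type representation of Dorfmeister, Pedit and Wu
\cite{DorPW}.

That representation starts from a \emph{potential} $\xi$, a holomorphic
matrix-valued $1$-form on a Riemann surface $\Sigma$ which depends on a
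parameter $\lambda\in\bbS^1$. Each solution of
\begin{equation}\label{eq:ode}
  d\Psi=\Psi\,\xi
\end{equation}
determines a \cmc\ immersion of the universal cover $\widetilde\Sigma$. This
immersion descends to $\Sigma$ provided that every monodromy $M$ of $\Psi$
satisfies
\begin{equation}\label{eq:closing}
  M|_{\bbS^1}\in\SU,\qquad M|_{\lambda=1}=\Id,\qquad
  d_\lambda M|_{\lambda=1}=0 .
\end{equation}
Here $d_\lambda$ is the derivative in $\lambda$. We say that $\xi$
\emph{induces} the resulting immersion of $\Sigma$. The difficulty is to find
an initial value for which the first condition holds.

Kilian, Kobayashi, Rossman and Schmitt \cite[Theorem 3.1]{KKRS} did this for
a family of potentials on singly-punctured hyperelliptic curves of every
positive genus. Theirs is the only proof of this theorem known to us. It
expands the trace of a monodromy to fourth order at $\lambda=1$ and finds the
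sign of the leading term by evaluating iterated integrals with the gamma
function. It then compares the orders of vanishing of two matrix entries to
see that the initial value is regular at $\lambda=1$. Similar expansions
are used for cylinders by Dorfmeister and Haak \cite{DorH} and by Kilian and
Schmitt \cite{KilS}. Traizet \cite{Tra} treats potentials of the same shape
in genus zero by an implicit function theorem.

The aim of this note is to prove the theorem without any expansion or
evaluation of periods. The curve retracts onto the rotated copies of a single
arc, and the monodromy is unitary as soon as the value of $\Psi$ at the end
of that arc has orthogonal columns. A Riccati equation gives an initial value
with this property as a quotient of two positive integrals, valid on all of
$\bbS^1$ at once. This is Lemma~\ref{lem:arc}, the only lemma we need. From
it we obtain
\begin{enumerate}
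\item the surfaces of \cite[Theorem 3.1]{KKRS}, for a range of the parameter
  that is explicit and the same for every genus,
\item surfaces of every genus with two punctures, by the same proof,
\item the doubly-punctured tori of \cite[Theorem 4.1]{KKRS}, by a change of
  variables.
\end{enumerate}
The doubly periodic examples of \cite{KKRS} are not considered here.

Several ingredients are borrowed. The potential, its symmetries, the use of a
diagonal initial value and the way the symmetries pass to the immersion all
come from \cite{KKRS}. Rossman, Umehara and Yamada \cite{RUY} reduced
unitarisation to a fundamental piece for \cmc\ $1$ surfaces in hyperbolic
space. Kilian, Mota and Schmitt \cite[Section 5]{KMS} express unitarisability
as a sign condition on the four entries of a connection matrix, and our
orthogonality condition is a form of theirs. Working with half a period, and
integrating the Riccati equation of a coefficient with mean zero, are
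classical devices for Hill's equation, see \cite{MagW}. Our contribution is
to combine them in the formulae \eqref{eq:AB} and \eqref{eq:h}.

\section{Preliminary results}

As in \cite{KKRS} we abbreviate
\[
  \diag[u,\,v]=\bigl(\begin{smallmatrix}u&0\\0&v\end{smallmatrix}\bigr),
  \qquad
  \off[u,\,v]=\bigl(\begin{smallmatrix}0&u\\v&0\end{smallmatrix}\bigr).
\]
We use the two standard facts that define the representation
\cite{PreS, DorPW, Bob}, in the conventions of \cite[Section 3]{Tra}.

\smallskip
\noindent\emph{Iwasawa decomposition.} Each smooth loop
$\bbS^1\to\SL(\bbC)$ is uniquely a product $FB$ of smooth loops with $F$
\emph{unitary} and $B$ \emph{positive}. This means that $F$ takes values in
$\SU$, while $B$ extends holomorphically to the unit disc and $B(0)$ is upper
triangular with positive diagonal. The factors depend smoothly on the loop.

\smallskip
\noindent\emph{Sym--Bobenko formula.} Let
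$\xi=\off[\lambda^{-1}\beta_1,\,\beta_2]$, where $\beta_1,\beta_2$ are
holomorphic $1$-forms on $\Sigma$, polynomial in $\lambda$, and
$\beta_1|_{\lambda=0}$ has no zeros. Let $\Psi=FB$ solve \eqref{eq:ode}, with
any smooth loop in $\SL(\bbC)$ as initial value. Then
\begin{equation}\label{eq:sym}
  f=-2i\,(d_\lambda F)\,F^{-1}\big|_{\lambda=1}
\end{equation}
is a conformal immersion $\widetilde\Sigma\to\su\cong\bbR^3$ of mean
curvature $1$.

\smallskip
If a deck transformation replaces $\Psi$ by $M\Psi$ and $M$ satisfies
\eqref{eq:closing}, then it replaces $F$ by $MF$ and so leaves $f$ unchanged.
The loops satisfying \eqref{eq:closing} form a group, so it is enough to
check \eqref{eq:closing} on generators of $\pi_1(\Sigma)$.

The following lemma concerns a real equation on an interval. It will supply
the initial value in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:arc}
Let $G:[0,L]\to\bbR$ be smooth and not identically zero, with $G(0)=G(L)=0$,
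and put $V=\int_0^L|G'|$. For $s\in\bbR$ let $P(s)=X(L)$, where
\[
  X'=X\,\off[s,\,G'],\qquad X(0)=\Id .
\]
Then $P(0)=\Id$. Moreover, for $|s|<1/(2LV)$ there is a diagonal matrix
$h(s)\in\SL(\bbR)$, depending smoothly on $s$, such that $h(s)P(s)$ has
orthogonal columns.
\end{lemma}

\begin{proof}
Write $X=\bigl(\begin{smallmatrix}a_1&b_1\\a_2&b_2\end{smallmatrix}\bigr)$,
so that $a_j'=G'b_j$ and $b_j'=s\,a_j$. For $s=0$ the solution is
$\Id+\off[0,\,G]$, whence $P(0)=\Id$.

Let $\delta=|s|LV<\tfrac12$. Integrating twice shows that $y=a_1$ and $y=b_2$
both satisfy $\|y-1\|\le\delta\|y\|$ in the supremum norm on $[0,L]$. Hence
$\|y-1\|\le\delta/(1-\delta)<1$, so $a_1$ and $b_2$ are positive.

The quotient $q=a_2/b_2$ solves the Riccati equation
\[
  q'=G'-s\,q^2,\qquad q(0)=0 .
\]
Thus $q\not\equiv0$, and $q(L)=-s\int_0^Lq^2$ because $G(0)=G(L)$. Since also
$b_1(L)=s\int_0^La_1$, we have
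\begin{equation}\label{eq:AB}
\begin{aligned}
  (a_1b_1)(L)&=s\,v_1, & v_1&:=a_1(L)\textstyle\int_0^La_1>0,\\
  (a_2b_2)(L)&=-s\,v_2, & v_2&:=b_2(L)^2\textstyle\int_0^Lq^2>0 .
\end{aligned}
\end{equation}
The functions $v_1,v_2$ are smooth and positive on the whole interval
$|s|<1/(2LV)$, including at $s=0$. Set
\begin{equation}\label{eq:h}
  h=\diag[r,\,r^{-1}],\qquad r=(v_2/v_1)^{1/4}.
\end{equation}
The inner product of the columns of $hP$ is $s\,(r^2v_1-r^{-2}v_2)=0$.
\end{proof}

\section{Punctured {\cmc} surfaces of arbitrary genus}

For $n\ge1$ the smooth affine curve
\[
  \Sigma_n=\{(z,w)\in\bbC^2\mid w^2=z(1-z^n)\}
\]
has genus $\lfloor n/2\rfloor$. It has one puncture if $n$ is even and two if
$n$ is odd. With $\alpha=e^{\pi i/n}$, it carries the symmetries
\[
  \sigma(z,w)=(\alpha^2z,\,\alpha w),\qquad \theta(z,w)=(\bar z,\,\bar w).
\]
The case of even $n$ and small $c$ in the next theorem is
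\cite[Theorem 3.1]{KKRS}.

\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $c$ be real with $0<|c|<1/(8\pi)$. Then
\[
  \xi=\begin{pmatrix}
    0 & c\,\lambda^{-1}(\lambda-1)^2\,w^{-1}dz\\
    d(z^{n-1}w) & 0
  \end{pmatrix}
\]
induces a conformal \cmc\ immersion $f:\Sigma_n\to\bbR^3$ with order $2n$
dihedral symmetry. More precisely, $\sigma$ acts on $f$ as a rotation through
$\pi/n$, and $\theta$ as the reflection in a plane containing the axis of
that rotation.
\end{theorem}

\begin{proof}
Write $\xi=\off[s\eta,\,dG]$, where
\[
  s=c\,\lambda^{-1}(\lambda-1)^2,\qquad \eta=dz/w,\qquad G=z^{n-1}w .
\]
On $\bbS^1$ the function $s$ is real and $|s|\le4|c|<1/(2\pi)$. The form
$\eta$ is holomorphic and has no zeros on $\Sigma_n$, because the roots of
$z(1-z^n)$ are simple. So the Sym--Bobenko formula applies and gives an
unbranched immersion. From $\sigma^*\eta=\alpha\eta$ and
$\sigma^*G=\alpha^{-1}G$ we get
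\begin{equation}\label{eq:sigma}
  \sigma^*\xi=g^{-1}\xi\,g,\qquad
  g=\diag[e^{-\pi i/(2n)},\,e^{\pi i/(2n)}]\in\SU .
\end{equation}

\smallskip
\noindent\emph{The initial value.}
Let $\ell$ be the arc from $o=(0,0)$ to $(1,0)$ on which $0\le z\le1$ and
$w\ge0$. We parametrise it by $\int\eta$, which is a local coordinate on
$\Sigma_n$ at every point of $\ell$, the end points included. This parameter
runs over $[0,L]$, where
\[
  L=\int_0^1\frac{dz}{\sqrt{z(1-z^n)}}
   \le\int_0^1\frac{dz}{\sqrt{z(1-z)}}=\pi .
\]
Along $\ell$, equation \eqref{eq:ode} becomes the equation of
Lemma~\ref{lem:arc}. The function $G=\sqrt{z^{2n-1}(1-z^n)}$ increases from
$0$ to its maximum and then decreases to $0$. Since
$G^2\le z^n(1-z^n)\le\frac14$, we have $V\le1$. Hence $|s|<1/(2LV)$ for all
$\lambda\in\bbS^1$, and the lemma provides a smooth diagonal loop
$h=h(s(\lambda))$. As $hP\in\SL(\bbR)$ has orthogonal columns,
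\[
  hP=UD\quad\text{with $U\in\SO$ and $D$ diagonal.}
\]
Let $\Psi$ be the solution of \eqref{eq:ode} with $\Psi(\tilde o)=h$, where
$\tilde o$ is a lift of $o$ to the universal cover.

\smallskip
\noindent\emph{The closing conditions.}
The map $z^n:\Sigma_n\to\bbC$ is a finite covering branched only over $0$ and
$1$. The deformation retraction that moves each point of $\bbC$ straight to
the nearest point of $[0,1]$ therefore lifts to $\Sigma_n$. So $\Sigma_n$
deformation retracts onto the preimage of $[0,1]$, which is the union of the
$2n$ arcs $\sigma^k\ell$. Since $\sigma^n(z,w)=(z,-w)$, these arcs pair up
into $n$ circles that meet only at $o$. Thus $\pi_1(\Sigma_n,o)$ is generated
by the loops $\gamma_k$, $0\le k<n$, which go out along $\sigma^k\ell$ and
return along $\sigma^{k+n}\ell$.

By \eqref{eq:sigma}, continuation along $\sigma^k\ell$ multiplies a solution
on the right by $g^{-k}Pg^k$. The diagonal matrices $g$, $h$ and $D$ commute,
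so the monodromy of $\Psi$ along $\gamma_k$ is
\begin{equation}\label{eq:Mk}
\begin{split}
  M_k&=h\,(g^{-k}Pg^{k})\,(g^{-k-n}P^{-1}g^{k+n})\,h^{-1}\\
     &=g^{-k}\,(hP)\,g^{-n}\,(hP)^{-1}g^{k+n}
      =g^{-k}\,U\,g^{-n}\,U^{-1}g^{k+n}\in\SU .
\end{split}
\end{equation}
The first line shows that $M_k$ is a smooth function of $s$, equal to $\Id$
at $s=0$ because $P(0)=\Id$. Both $s$ and $d_\lambda s$ vanish at
$\lambda=1$. Hence all of \eqref{eq:closing} holds, and $f$ descends to
$\Sigma_n$.

\smallskip
\noindent\emph{The symmetries.}
Lift $\sigma$ and $\theta$ so that they fix $\tilde o$. Their action on $\xi$
is given by the two automorphisms
\[
  Y(\lambda)\mapsto g^{-1}Y(\lambda)\,g
  \qquad\text{and}\qquad
  Y(\lambda)\mapsto\ol{Y(\bar\lambda)}
\]
respectively. Both fix the loop $h$, which is diagonal, real and a function
of $s(\lambda)=s(\bar\lambda)$. By uniqueness for \eqref{eq:ode}, $\sigma$
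and $\theta$ act on $\Psi$ by these automorphisms. Both automorphisms
preserve the unitary loops and the positive loops, so by uniqueness of the
Iwasawa decomposition the same is true of $F$. Now \eqref{eq:sym} gives
\[
  f\circ\sigma=g^{-1}f\,g,\qquad f\circ\theta=-\bar f .
\]
Write an element of $\su$ as
$\bigl(\begin{smallmatrix}ix&\zeta\\-\bar\zeta&-ix\end{smallmatrix}\bigr)$
with $(\zeta,x)\in\bbC\times\bbR$. The two isometries are then the rotation
$(\zeta,x)\mapsto(\alpha\zeta,x)$ and the reflection
$(\zeta,x)\mapsto(-\bar\zeta,x)$.
\end{proof}

\begin{remark}
If one only wants the result for small $c$, the estimates for $L$, $V$, $a_1$
and $b_2$ can be dropped. At $s=0$ we have $a_1=b_2=1$, so these functions
remain positive for small $s$.
\end{remark}

\begin{remark}
For even $n$ these are exactly the surfaces of \cite{KKRS}. The initial value
used there is $\diag[v^{1/4},\,v^{-1/4}]$ with $v=-N_{21}/N_{12}$, where
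$N=Pg^{-n}P^{-1}g^n$. Multiplying out gives $N_{12}=2(a_1b_1)(L)$ and
$N_{21}=2(a_2b_2)(L)$, so $v=v_2/v_1$ by \eqref{eq:AB}.
\end{remark}

\section{The doubly-punctured torus as a double cover}

In \cite{KKRS} the doubly-punctured tori have a separate monodromy analysis.
We show here that they follow from the case $n=2$ of Theorem~\ref{thm:main}.

Let $\Gamma$ be the square lattice generated by $2\omega_1>0$ and
$2i\omega_1$, scaled so that its Weierstra{\ss} function satisfies
$(\wp')^2=4\wp^3-4\wp$. Put $\omega_3=(1+i)\omega_1$ and
$T=(\bbC/\Gamma)\setminus\{\pm\omega_3/2\}$, with coordinate $u$.

\begin{corollary}\label{cor:torus}
For real $c$ with $0<|c|<1/(384\pi)$, the potential
\[
  \hat\xi=\begin{pmatrix}
    0 & c\,\lambda^{-1}(\lambda-1)^2\\
    \wp''''(u+\omega_3/2)+\wp''''(u-\omega_3/2) & 0
  \end{pmatrix}du
\]
induces a conformal \cmc\ immersion $T\to\bbR^3$ with order $4$ dihedral
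symmetry. This immersion factors through an unbranched double cover
$T\to\Sigma_2$.
\end{corollary}

\begin{proof}
Consider the lattice $\Gamma'=\frac{1+i}{2}\Gamma=\Gamma\cup(\omega_3+\Gamma)$
and the function $p(u)=\wp_{\Gamma'}(u-\omega_3/2)$. Splitting the series
$p''''=120\sum_{\nu\in\Gamma'}(u-\omega_3/2-\nu)^{-6}$ into its two cosets
shows that $p''''$ is the lower left entry of $\hat\xi/du$. Since
$(\frac{1+i}{2})^{4}=-\frac14$, we have $(p')^2=4p^3+16p$ and $p'''=12pp'$.
Hence, with $\kappa=4(1+i)$, the functions
\[
  z=p/(2i),\qquad w=p'/\kappa
\]
satisfy $w^2=z(1-z^2)$. They identify the once-punctured torus
$\bbC/\Gamma'$ with $\Sigma_2$, and so define an unbranched double cover
$\chi:T\to\Sigma_2$.

Put $m=24i\kappa$. Then $p'''=m\,zw$ and $du=(2i/\kappa)\,\eta=-48\,\eta/m$.
Therefore
\[
  \hat\xi=C^{-1}(\chi^*\xi)\,C,\qquad C=\diag[m^{1/2},\,m^{-1/2}],
\]
where $\xi$ is the potential of Theorem~\ref{thm:main} with $n=2$ and
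parameter $-48c$. If $\Psi$ and $f$ are as in that theorem, then
$(\chi^*\Psi)\,C$ solves \eqref{eq:ode} for $\hat\xi$. Right multiplication by
$C$ changes the unitary factor only by a constant diagonal unitary matrix on
the right, which cancels in \eqref{eq:sym}. So $\hat\xi$ induces $f\circ\chi$.
In the coordinate $u$, the maps $\sigma$ and $\theta$ are affine with linear
parts $u\mapsto iu$ and $u\mapsto i\bar u$. These preserve $\Gamma$, so both
symmetries lift to $T$.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item The bound $1/(8\pi)$ comes from crude estimates. For given $n$, what is
  the largest interval of $c$ on which Theorem~\ref{thm:main} holds?
\item Our argument takes place on a compact graph and says nothing about the
  ends. Can formula \eqref{eq:h} help with the questions on completeness,
  properness and asymptotics raised in \cite[Section 6]{KKRS}?
\end{enumerate}

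\end{document}
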